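\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.5cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SL}{SL}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Hyperbolic sets with interior]{Expanding attractors, skew products and hyperbolic sets with interior in dimension four}
\author{Claude}
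\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct locally maximal hyperbolic sets that have nonempty interior and are not the whole manifold. Fisher showed that there are no such sets on closed surfaces. We show that they exist on every closed manifold of dimension at least four, for a $C^1$-open set of diffeomorphisms, and that all unstable and stable dimensions $u,s\geq 2$ occur on suitable closed manifolds. The main tool is a skew product over an arbitrary expanding attractor. At the cost of a single extra stable dimension, it joins two copies of the attractor inside one hyperbolic trapping region. In dimensions four and five we realize the attractors on pages of Cappell--Shaneson spheres.
\end{abstract}

\maketitle

\section*{Introduction}

Fisher \cite{Fi} proved that a hyperbolic set with nonempty interior in a closed connected manifold must be the whole manifold in two situations: when the set is transitive, and when it is locally maximal and the manifold is a surface. He also gave examples, which are not locally maximal, showing that some hypothesis is needed. His work left open whether local maximality suffices in higher dimensions. In this paper we show that it does not, already on the four-sphere.

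Local maximality is the hypothesis under which a hyperbolic set contains the orbits that shadow its pseudo-orbits, and most of the classical theory rests on it. A positive answer would have meant that one interior point of such a set forces the diffeomorphism to be Anosov. There is a related statement about volume. By work of Bowen and Ruelle, a transitive locally maximal hyperbolic set of a $C^2$ diffeomorphism of a closed connected manifold has volume zero unless it is the whole manifold; see \cite[Theorem 4.11]{Bo}. Our examples show that transitivity cannot be dropped here, even for $C^\infty$ maps.

As in Fisher's examples, the interior of our sets consists of orbits that travel from a repeller to an attractor. Open sets of transverse heteroclinic orbits are easy to produce. The difficulty lies in the boundary of such a set. The orbits on the boundary must converge to hyperbolic sets of the same index, while their neighbours on the outside must move away. We therefore look for two attractors whose basins are separated by the stable set of a hyperbolic set of the same index, in such a way that one basin cuts a bounded region out of a transverse disc. This configuration is needed once for the diffeomorphism and once for its inverse. In dimension four it must therefore be built with only two stable dimensions, one of which is taken up by the attractor.

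Our results are arranged as follows. Section \ref{sec:background} collects the facts we need about hyperbolic sets and the expanding attractors of Williams \cite{Wi}. In Sections \ref{sec:skew} and \ref{sec:cell} we build the configuration just described. The next statement is obtained from Proposition \ref{trapping} and Lemma \ref{disc}.

\begin{mainthm}
Let $\Sigma$ be an expanding attractor of unstable dimension $u$ for a diffeomorphism $g$ of $B$. There are $N\geq 1$, a diffeomorphism $F(x,r)=(g^N(x),h(x,r))$ of $B\times\R$ and a compact set $T$ with $F(T)\subseteq\Int T$ such that $\bigcap_{k\geq0}F^k(T)$ is hyperbolic of unstable dimension $u$. The sets $T\cap\{r\leq 1/3\}$ and $T\cap\{r\geq 2/3\}$ are forward invariant, and $T$ contains a $u$-disc, transverse to the stable directions, with its boundary in the first set and its centre in the second.
\end{mainthm}

To use this inside a manifold $W$, we need an expanding attractor that lies in an invariant hypersurface with an invariant collar. We call this a \emph{collared attractor} (Definition \ref{collared}). Its index is $(u,\dim W-u)$. In Section \ref{sec:glue} we join two of them and prove the following, which is contained in Theorem \ref{glue}.

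\begin{mainthm}
Suppose that a connected manifold $M$ has disjoint open subsets carrying collared attractors of indices $(u,s)$ and $(s,u)$. Then some compactly supported diffeomorphism of $M$ has a locally maximal hyperbolic set $\Lambda\neq M$ with nonempty interior, unstable dimension $u$ and stable dimension $s$.
\end{mainthm}

Section \ref{sec:examples} supplies the collared attractors. Derived-from-Anosov maps of tori give Theorem \ref{allindices}, which reads as follows.

\begin{mainthm}
For all $u,s\geq2$ there is a $C^\infty$ diffeomorphism of a closed connected manifold $M$ with a locally maximal hyperbolic set $\Lambda\neq M$ that has nonempty interior, unstable dimension $u$ and stable dimension $s$.
\end{mainthm}

To treat an arbitrary manifold we need collared attractors in $\R^n$. For $n\geq6$ we obtain them from the solenoids of Ding, Liu, Wang and Yao \cite{DLWY}. For $n=4$ and $n=5$ we use the fibred knots of Cappell and Shaneson \cite{CS}. This gives our main result, Theorem \ref{everymanifold}.

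\begin{mainthm}
Every closed connected manifold of dimension at least four carries a nonempty $C^1$-open set of diffeomorphisms, isotopic to the identity, which are not Anosov and which have a locally maximal hyperbolic set with nonempty interior.
\end{mainthm}

Hyperbolic sets with $u=1$ or $s=1$, and hence three-manifolds, are not treated here. A derived-from-Anosov map of $\T^3$ serves as our basic example, and it is the only attractor needed in dimension four.

\section{Hyperbolic sets and expanding attractors}
\label{sec:background}

This section fixes terminology. The standard facts that we quote can be found in \cite{KH,Sh}. Manifolds have no boundary, and maps are $C^\infty$ unless stated otherwise. We write $D^k$ for the closed unit ball of $\R^k$. An embedding of $D^k$, or of a product of two balls, is the restriction of an embedding of a neighbourhood of it. Norms and distances refer to any Riemannian metric.

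\subsection{Hyperbolic sets}

\begin{definition}
Let $f$ be a diffeomorphism of $M$. A compact set $\Lambda=f(\Lambda)$ is \emph{hyperbolic of index $(u,s)$} if $T_\Lambda M=E^u\oplus E^s$, where $E^u$ and $E^s$ are invariant subbundles of ranks $u$ and $s$ that are uniformly exponentially contracted by $Df^{-1}$ and $Df$, respectively. It is \emph{locally maximal} if $\Lambda=\bigcap_{k\in\Z}f^k(\mathcal N)$ for some neighbourhood $\mathcal N$ of $\Lambda$.
\end{definition}

If the forward orbit of $z$ is relatively compact, we set
\[
E^+_f(z):=\Big\{v\in T_zM:\ \sup_{k\geq0}|Df^kv|<\infty\Big\}.
\]
We also write $E^-_f:=E^+_{f^{-1}}$. On a hyperbolic set, $E^+_f=E^s$ and $E^-_f=E^u$. The converse is due to Sacker--Sell \cite{SS} and Ma\~n\'e \cite{Ma}, and we include the short proof.

\begin{lemma}
\label{criterion}
Let $\Lambda$ be compact and invariant. Suppose that $T_zM=E^-_f(z)\oplus E^+_f(z)$ for every $z\in\Lambda$, with summands of dimensions $u$ and $s$. Then $\Lambda$ is hyperbolic of index $(u,s)$.
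\end{lemma}

\begin{proof}
No nonzero vector over $\Lambda$ has a bounded orbit. By compactness there is $L\geq1$ with $\max_{|k|\leq L}|Df^kv|\geq2|v|$ for all $v\in T_\Lambda M$. For $v\in E^+_f(z)$ put $a_j:=\sup_{k\geq j}|Df^kv|$. Then $a_{j+L}\leq a_j/2$. In particular $a_0=\max_{0\leq k<L}|Df^kv|\leq c|v|$, with $c$ independent of $v$, and so $|Df^kv|\leq c\,2^{-\lfloor k/L\rfloor}|v|$. The same argument applies to $E^-_f$. These uniform estimates pass to limits, so both summands vary continuously.
\end{proof}

\subsection{Expanding attractors}

The following is a variant of the notion studied in \cite{Wi}. We do not require transitivity.

\begin{definition}
Let $g$ be a diffeomorphism of $B$, and let $\Sigma$ be a nonempty hyperbolic set whose stable and unstable dimensions are positive. We call $\Sigma$ an \emph{expanding attractor} if
\begin{enumerate}
\item there is a compact set $Q$ with $g(Q)\subseteq\Int Q$ and $\Sigma=\bigcap_{k\geq0}g^k(Q)$, and
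\item $\Sigma\cap W^s_{\rm loc}(x)$ is totally disconnected for every $x\in\Sigma$.
\end{enumerate}
Any such $Q$ is called a \emph{trapping neighbourhood}.
\end{definition}

The sets $g^k(Q)$ are again trapping neighbourhoods, and every neighbourhood of $\Sigma$ contains one of them. Since $\Sigma$ is locally maximal, it has local product structure and contains a periodic point. Every point of $Q$ lies on the stable manifold of a point of $\Sigma$, the tangent space of that manifold is $E^+_g$, and $E^+_g$ is a continuous subbundle over $Q$. An expanding attractor for $g$ is also one for each positive power of $g$.

\begin{lemma}
\label{smallpieces}
For each expanding attractor $\Sigma$ there is $\delta_0>0$ with the following property. If $K\subseteq\Sigma$ is compact of diameter at most $\delta_0$ and $\eta>0$, then for all large $N$ the set $g^{-N}(K)$ is a finite disjoint union of compact sets of diameter less than $\eta$.
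\end{lemma}

\begin{proof}
Take $\delta_0$ so small that every such $K$ lies in a local product neighbourhood in $\Sigma$. Projection along local unstable manifolds maps $K$ continuously into a totally disconnected set, so each component of $K$ lies in one local unstable manifold. Hence, for large $N$, all components of $g^{-N}(K)$ have diameter less than $\eta/3$. A component of a compact metric space is the intersection of its clopen neighbourhoods. Thus $g^{-N}(K)$ is covered by finitely many relatively clopen sets of diameter less than $\eta$, and we make them disjoint by taking differences.
\end{proof}

\begin{definition}
\label{collared}
Let $W$ be a manifold of dimension $u+s$. A \emph{collared attractor of index $(u,s)$} in $W$ consists of
\begin{enumerate}
\item a connected manifold $B$ and a diffeomorphism $g$ of $B$ with an expanding attractor $\Sigma$ of unstable dimension $u$,
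\item an identification of $B\times\R$ with an open subset of $W$, and
\item a compactly supported diffeomorphism $\Psi$ of $W$ that equals $g\times\id$ on $B\times\R$.
\end{enumerate}
\end{definition}

\begin{example}
\label{DA}
Suppose that $C\in\SL(d,\Z)$, $d\geq2$, has a simple eigenvalue in $(0,1)$ and that its other eigenvalues lie outside the unit circle. Smale's derived-from-Anosov construction changes the automorphism $C$ of $\T^d$ by an isotopy fixing the origin. The resulting map has a source at the origin and an expanding attractor of unstable dimension $d-1$; see \cite{Sm,GZ}. After a further isotopy, which fixes the origin and is supported close to it, the map is the identity near the origin. The attractor is unaffected. We denote this diffeomorphism by $g_C$.

For our basic example, take $d=3$ and $C=A_0^{-1}$, where
\begin{equation}
\label{A0}
A_0:=\begin{pmatrix}0&1&0\\0&1&1\\1&0&1\end{pmatrix}.
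\end{equation}
The characteristic polynomial $x(x-1)^2-1$ of $A_0$ has exactly one real root, which lies in $(1,2)$. Its other two roots are therefore complex conjugates inside the unit circle, and $C$ has the required form.
\end{example}

\section{Skew products over an expanding attractor}
\label{sec:skew}

In this section and the next we fix a collared attractor of index $(u,s)$ in $W$. Skew products with one-dimensional fibres over solenoids are a familiar source of nonhyperbolic examples; see \cite{GI}. Ours will have two attractors, so its fibre maps must expand somewhere. We choose the places where they expand so that a trapping region joining the two attractors avoids them.

\subsection{The choice of thresholds}

After replacing $g$ and $\Psi$ by a power, we may assume that $\Sigma$ contains a fixed point $p$. Let $\Delta_p$ be a closed local unstable disc centred at $p$. With $\delta_0$ as in Lemma \ref{smallpieces}, fix
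\begin{equation}
\label{delta}
0<\delta<\min\{\delta_0,\dist(p,\partial\Delta_p)\}.
\end{equation}
Choose smooth functions $\varphi_1,\dots,\varphi_m\geq0$ on $B$, with compact supports of diameter at most $\delta$, whose sum is at most $1$ everywhere and equals $1$ near $\Sigma$. For $x\in B$ define
\[
V(x):=\Big\{\sum_{i\in I}\varphi_i(x):\ I\subseteq\{1,\dots,m\}\Big\}\subseteq[0,1].
\]
This set has at most $2^m$ elements. Fix $2^m+1$ disjoint nondegenerate closed intervals $J_0,\dots,J_{2^m}$ in $(1/3,2/3)$, and fix $\rho\in(0,1/4)$ such that any two of them are more than $4\rho$ apart.

\begin{lemma}
\label{thresholds}
There are $N\geq1$, an open neighbourhood $O$ of $\Sigma$, open sets $O_1,\dots,O_m$ in $B$ and locally constant functions $j_i:O_i\to\{0,\dots,2^m\}$ such that
\begin{enumerate}
\item $\dist(V(x),J_{j_i(x)})>\rho$ for all $x\in O_i$,
\item if $x\in O$ and $g^N(x)\in\supp\varphi_i$, then $x\in O_i$, and
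\item $\sum_i\varphi_i(g^N(x))=1$ for all $x\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
A real number is within $2\rho$ of at most one of the intervals. So for each $x$ there is $j$ with $\dist(V(x),J_j)>2\rho$. Choose $\eta>0$ such that $\sum_i|\varphi_i(x)-\varphi_i(x')|<\rho$ whenever $\dist(x,x')<\eta$. Then for every subset of $B$ of diameter less than $\eta$ there is a single $j$ with $\dist(V(x),J_j)>\rho$ throughout that subset.

By Lemma \ref{smallpieces}, there is $N$ such that each set $L_i:=g^{-N}(\Sigma\cap\supp\varphi_i)$ is a finite disjoint union of compact sets of diameter less than $\eta$. For fixed $i$, enlarge these to disjoint open sets of diameter less than $\eta$, and let $O_i$ be their union. On each of these open sets let $j_i$ take a constant value chosen as above. This gives (1).

The compact sets $g^{-N}(\supp\varphi_i)\setminus O_i$ do not meet $\Sigma$, because $L_i\subseteq O_i$. Hence (2) holds on a neighbourhood of $\Sigma$. So does (3), since $g^N(\Sigma)=\Sigma$.
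\end{proof}

From now on we write $g$ and $\Psi$ for $g^N$ and $\Psi^N$.

\subsection{The trapping region}

For each $j$ let $H_j:\R\to[0,1]$ be a smooth nondecreasing function that equals $0$ to the left of $J_j$ and $1$ to the right of $J_j$. For $x\in O$ and $r\in\R$ put
\begin{equation}
\label{sigma}
\sigma(x,r):=\sum_{i=1}^m\varphi_i(g(x))\,H_{j_i(x)}(r),
\end{equation}
where the $i$th term is taken to be zero if $x\notin O_i$. By Lemma \ref{thresholds}(2), that term vanishes near any such $x$, so $\sigma$ is smooth. It is nondecreasing in $r$, and Lemma \ref{thresholds}(3) gives
\begin{equation}
\label{sigmaends}
\sigma(x,r)=0\quad\text{for }r\leq1/3,\qquad\sigma(x,r)=1\quad\text{for }r\geq2/3.
\end{equation}

Let $Q\subseteq O$ be a trapping neighbourhood of $\Sigma$. Let $\beta:B\to[0,1]$ be a smooth function that has compact support in $O$ and equals $1$ near $Q$. Set $\ep:=\rho/4$, and choose an increasing diffeomorphism $\ell$ of $\R$ with
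\[
\ell(r)=r\ \text{ for }r\leq-2,\qquad\ell(r)=\ep r\ \text{ for }-1\leq r\leq2,\qquad\ell(r)=r-1\ \text{ for }r\geq3.
\]
Define
\[
h(x,r):=(1-\beta(x))\,r+\beta(x)\big(\ell(r)+\sigma(x,r)\big).
\]
Then $\partial_rh>0$, and $h(x,r)=r$ if $|r|\geq3$ or $x\notin\supp\beta$. Hence $\Phi(x,r):=(x,h(x,r))$ is a compactly supported diffeomorphism of $B\times\R$. We extend it to $W$ by the identity and set $F:=\Psi\circ\Phi$. This is a compactly supported diffeomorphism of $W$, and
\begin{equation}
\label{F}
F(x,r)=\big(g(x),\ \ep r+\sigma(x,r)\big)\qquad\text{for $x$ near $Q$ and }-1\leq r\leq2.
\end{equation}
Finally, let
\[
T:=\{(x,r)\in Q\times\R:\ \dist(r,V(x))\leq\rho\}.
\]
The function $\dist(r,V(x))$ is continuous, so $T$ is a compact subset of $Q\times(-1,2)$.

\begin{prop}
\label{trapping}
The map $F$ and the set $T$ have the following properties.
\begin{enumerate}
\item $F(T)\subseteq\Int T$, and $\partial_rh=\ep$ on $T$.
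\item Let $(x,r)\in T$. If $r\leq1/3$ then $h(x,r)<1/3$, and if $r\geq2/3$ then $h(x,r)>2/3$.
\item $E^+_F(x,r)=E^+_g(x)\oplus\R$ for $(x,r)\in T$. In particular $E^+_F$ is a continuous bundle of rank $s$ over $T$.
\item The set $\mathcal A:=\bigcap_{k\geq0}F^k(T)$ is hyperbolic of index $(u,s)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(x,r)\in T$. If $x\in O_i$, then $r\notin J_{j_i(x)}$ by Lemma \ref{thresholds}(1). So near $r$ the function $H_{j_i(x)}$ is constant, with value $0$ or $1$. It follows from \eqref{sigma} that
\[
\partial_r\sigma(x,r)=0\qquad\text{and}\qquad\sigma(x,r)\in V(g(x)).
\]
Since $|\ep r|\leq\rho/2$ and $g(x)\in\Int Q$, statement (1) follows from \eqref{F}. Statement (2) follows from \eqref{sigmaends} and \eqref{F}.

At $z\in T$ we have $DF(v,t)=(Dg\,v,\ \partial_xh(z)v+\ep t)$, and $\partial_xh$ is bounded on $T$. As $\ep<1$, the forward orbit of $(v,t)$ is bounded exactly when that of $v$ is. This proves (3).

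Now let $z=(x,r)\in\mathcal A$, so that $x\in\Sigma$. The projection $(v,t)\mapsto v$ maps $E^-_F(z)$ into $E^u(x)$. It is injective there, because $DF^{-1}$ multiplies vertical vectors over $\mathcal A$ by $\ep^{-1}$. To see that it is onto, let $v\in E^u(x)$, write $z_k:=F^{-k}(z)$ and $v_k:=Dg^{-k}v$, and put
\[
t_k:=\sum_{l\geq1}\ep^{l-1}\,\partial_xh(z_{k+l})\,v_{k+l}\qquad(k\geq0).
\]
The vectors $(v_k,t_k)$ are bounded and $DF(v_{k+1},t_{k+1})=(v_k,t_k)$. Hence $(v,t_0)\in E^-_F(z)$. Thus $E^-_F(z)$ is a graph over $E^u(x)$, and it is complementary to $E^+_F(z)$ by (3). Lemma \ref{criterion} now gives (4).
\end{proof}

\begin{remark}
The order of the choices matters. The number of elements of $V(x)$, and with it the margin $\rho$, is bounded before the power $N$ is chosen. Increasing $N$ then only makes the pieces on which a threshold has to be constant smaller.
\end{remark}

\section{A cell in the basin}
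\label{sec:cell}

We next find a transverse disc in $T$ whose centre and boundary lie in the two forward invariant parts of $T$. It will be the graph of the function
\[
\xi:=\sum_{i\,:\,\varphi_i(p)>0}\varphi_i.
\]
Note that $\xi(x)\in V(x)$ for every $x\in B$, that $\xi(p)=1$, and that $\xi=0$ on $\partial\Delta_p$ by \eqref{delta}.

\begin{lemma}
\label{disc}
There are $\nu\geq0$ and an embedding $\gamma:D^u\to g^\nu(\Int Q\setminus g(Q))$, everywhere transverse to $E^+_g$, such that $\xi(\gamma(0))>2/3$ and $\xi\circ\gamma<1/3$ on $\partial D^u$. The graph
\[
\hat\gamma(a):=\big(\gamma(a),\xi(\gamma(a))\big)
\]
lies in $\Int T$ and is transverse to $E^+_F$.
\end{lemma}

\begin{proof}
The manifold $W^s(p)$ is connected and invariant, and it meets $g(Q)$. It is not contained in $Q$, for otherwise it would lie in $\Sigma$, whose local stable sets are totally disconnected. The closed sets $g(Q)$ and $B\setminus\Int Q$ are disjoint, so $W^s(p)$ contains a point $q$ of the open set $\Int Q\setminus g(Q)$.

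Take a small $u$-disc $\Delta$ centred at $q$ that lies in this open set and is everywhere transverse to the continuous bundle $E^+_g$. By the inclination lemma, for large $\nu$ the image $g^\nu(\Delta)$ contains a disc that is as $C^1$-close to $\Delta_p$ as we wish. Let $\gamma$ parametrize such a disc, with $\gamma(0)$ close to $p$ and $\gamma(\partial D^u)$ close to $\partial\Delta_p$. Then the inequalities for $\xi$ hold, and $\gamma$ is transverse to $E^+_g$ because this bundle is invariant. The last assertion follows from $\xi(x)\in V(x)$ and Proposition \ref{trapping}(3).
\end{proof}

The following theorem records everything that will be used about $F$.

\begin{thm}
\label{half}
Suppose that $W$ carries a collared attractor of index $(u,s)$. Then there are a compactly supported diffeomorphism $F$ of $W$, compact sets $Z\subseteq Y\subseteq W$, an open set $U\subseteq W$ and an embedding $e:D^u\times D^s\to W\setminus Y$ with the following properties.
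\begin{enumerate}
\item $Y$ has an open neighbourhood $Y'$ in $W$ such that $Y'\setminus Y$ is connected.
\item $F$ maps both $Z$ and the image of $e$ into $\Int Z$, and $\bigcap_{k\geq0}F^k(Z)$ is hyperbolic of index $(u,s)$.
\item The set
\[
S:=\{z\in Z:\ F^k(z)\in U\text{ for all }k\geq0\}
\]
is compact. Its preimage under $F\circ e$ is a neighbourhood of $(0,0)$ and does not meet $\partial D^u\times D^s$.
\item For each $y\in D^u\times D^s$, the space $(D_ye)^{-1}E^+_F(e(y))$ has dimension $s$ and lies in the cone $\{(v,w)\in\R^u\times\R^s:|v|\leq|w|/2\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We keep the map $F$ of Section \ref{sec:skew}. With $\nu$ as in Lemma \ref{disc}, put
\[
Y:=g^{\nu+1}(Q)\times[-1,2],\qquad Z:=T\cap Y,\qquad U:=B\times(1/3,\infty).
\]
The set $(B\times\R)\setminus Y$ is the union of the connected sets $B\times(2,\infty)$ and $B\times(-\infty,-1)$ with a nonempty family of vertical lines. This proves (1).

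Proposition \ref{trapping} shows that $F(Z)\subseteq\Int Z$. Since $\mathcal A\subseteq Z\subseteq T$, we have $\bigcap_kF^k(Z)=\mathcal A$. The open set
\[
\Omega:=\Int T\cap\big(g^\nu(\Int Q\setminus g(Q))\times\R\big)
\]
is disjoint from $Y$, satisfies $F(\Omega)\subseteq\Int Z$, and contains the disc $\hat\gamma(D^u)$.

By the tubular neighbourhood theorem, $\hat\gamma$ extends to an embedding $e_0$ into $\Omega$ of a neighbourhood of $D^u\times\{0\}$ in $\R^u\times\R^s$. The bundle $E^+_F$ is continuous and transverse to $\hat\gamma$. After shrinking the neighbourhood, its fibres in the coordinates $e_0$ therefore lie in a cone $|v|\leq c|w|$. Put $e(a,b):=e_0(a,\tau b)$. For small $\tau>0$ this embeds $D^u\times D^s$ in $\Omega$, which completes the proof of (2). In the coordinates $e$ the cone becomes $|v|\leq c\tau|w|$, so (4) holds for small $\tau$. We may also assume that $r<1/3$ on $e(\partial D^u\times D^s)$.

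By Proposition \ref{trapping}(2), the set $S$ is unchanged if $U$ is replaced by $B\times[1/3,\infty)$ in its definition. Hence $S$ is compact. The same proposition shows that $F(e(y))\notin S$ if $r<1/3$ at $e(y)$, and that $F(e(y))\in S$ if $r>2/3$ at $e(y)$. The second condition holds for all $y$ near $(0,0)$. This proves (3).
\end{proof}

\section{The locally maximal hyperbolic set}
\label{sec:glue}

We now use Theorem \ref{half} once in forward time and once in backward time, and identify the two cells. The device of placing an attractor and a repeller in different parts of a manifold and controlling the orbits between them comes from Franks and Robinson \cite{FR}, and is also used in \cite{Fi}.

We need two facts from topology. First, let $Y$ be a nonempty compact subset of a connected manifold $M$, with an open neighbourhood $Y'$ such that $Y'\setminus Y$ is connected. Then $M\setminus Y$ is connected, since each of its components accumulates on $Y$ and so meets $Y'\setminus Y$. Second, by the disc theorem \cite{Pa}, two embeddings of $D^u\times D^s$ in a connected manifold of dimension $u+s$ differ by a compactly supported diffeomorphism. If the manifold is orientable, this requires that they induce the same orientation.

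\begin{thm}
\label{glue}
Let $M$ be a connected manifold with disjoint open subsets $W_+$ and $W_-$ that carry collared attractors of indices $(u,s)$ and $(s,u)$, respectively. Then there is a compactly supported diffeomorphism $f$ of $M$ with a locally maximal hyperbolic set $\Lambda$ of index $(u,s)$ that has nonempty interior. Moreover, $f$ is the identity on a closed ball disjoint from $\Lambda$.
\end{thm}

\begin{proof}
Apply Theorem \ref{half} in $W_\pm$ to obtain $F_\pm$, $Z_\pm$, $Y_\pm$, $U_\pm$, $S_\pm$ and $e_\pm$, and extend $F_\pm$ to $M$ by the identity. We interchange the two factors in the domain of $e_-$, so that both embeddings are defined on $P:=D^u\times D^s$.

\smallskip
\emph{The diffeomorphism.} The two compact sets $\supp F_\pm\cup Y_\pm\cup e_\pm(P)\subseteq W_\pm$ are disjoint and nonempty, so they do not cover $M$. Let $Y_0$ be a small closed ball that meets neither. Removing $Y_+$, $Y_-$ and $Y_0$ in turn, we see that
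\[
M_0:=M\setminus(Y_+\cup Y_-\cup Y_0)
\]
is connected. Composing $e_+$ with a reflection of $D^s$ does not affect the conclusions of Theorem \ref{half}. So we may assume that there is a compactly supported diffeomorphism $\chi$ of $M_0$ with $\chi\circ e_-=e_+$. Extend $\chi$ to $M$ by the identity and define
\[
f:=F_+\circ\chi\circ F_-^{-1}.
\]
Then $f$ is the identity on $Y_0$, and
\begin{equation}
\label{relations}
f=F_+\ \text{ on }Z_+,\qquad f^{-1}=F_-\ \text{ on }Z_-,\qquad f\circ F_-\circ e_-=F_+\circ e_+\ \text{ on }P.
\end{equation}

\smallskip
\emph{The invariant set.} Let
\[
K:=(F_+\circ e_+)^{-1}(S_+)\cap(F_-\circ e_-)^{-1}(S_-).
\]
By Theorem \ref{half}(3), $K$ is a compact neighbourhood of $(0,0)$. The first set in this intersection misses $\partial D^u\times D^s$ and the second misses $D^u\times\partial D^s$, so
\begin{equation}
\label{inside}
K\subseteq\Int P.
\end{equation}
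Define
\[
A_\pm:=\bigcap_{k\geq0}F_\pm^k(S_\pm),\qquad\Lambda_\pm:=A_\pm\cup\bigcup_{k\geq1}F_\pm^k(e_\pm(K)),\qquad\Lambda:=\Lambda_+\cup\Lambda_-.
\]
The compact sets $F_\pm^{k-1}(S_\pm)$ decrease to $A_\pm$ and contain $F^k_\pm(e_\pm(K))$. Hence $\Lambda$ is compact, and it is $f$-invariant by \eqref{relations}. It has nonempty interior because $K$ does. It lies in $Z_+\cup Z_-$, so it is disjoint from $Y_0$.

\smallskip
\emph{Hyperbolicity.} We check the hypothesis of Lemma \ref{criterion}. On $A_+$ and $A_-$ it follows from Theorem \ref{half}(2) and \eqref{relations}. Every other orbit in $\Lambda$ passes through a point $z=F_+(e_+(y))$ with $y\in K$, and then $f^{-1}(z)=F_-(e_-(y))$. Identify $T_zM$ with $\R^u\times\R^s$ by means of $D_y(F_+\circ e_+)$. By \eqref{relations} and Theorem \ref{half}(4), the space $E^+_f(z)$ has dimension $s$ and lies in the cone $|v|\leq|w|/2$. In the same way, $E^-_f(z)$ has dimension $u$ and lies in the cone $|w|\leq|v|/2$. These spaces are complementary, so $\Lambda$ is hyperbolic of index $(u,s)$.

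\smallskip
\emph{Local maximality.} Consider the open sets
\[
\mathcal N_+:=U_+\cap\Int Z_+,\qquad\mathcal N_-:=U_-\cap F_-\big(\Int Z_-\cup e_-(\Int P)\big).
\]
By Theorem \ref{half}(2) and \eqref{inside}, we have $\Lambda_\pm\subseteq\mathcal N_\pm\subseteq Z_\pm$. Take a full $f$-orbit in $\mathcal N_+\cup\mathcal N_-$. If it lies in $\mathcal N_+$, then it is a full $F_+$-orbit in $S_+$, and so it lies in $A_+$. Likewise, if it lies in $\mathcal N_-$, then it lies in $A_-$.

Suppose that the orbit meets both sets. Since $f(Z_+)\subseteq Z_+$ and $Z_+\cap Z_-=\varnothing$, the orbit has a point $z$ such that $f^k(z)\in\mathcal N_-$ for $k\leq0$ and $f^k(z)\in\mathcal N_+$ for $k\geq1$. It follows that $z\in S_-$ and $f(z)\in S_+$. We cannot have $z\in F_-(Z_-)$, because \eqref{relations} would then give $f(z)\in Z_-$. Hence $z=F_-(e_-(y))$ for some $y\in P$, and $f(z)=F_+(e_+(y))$. Thus $y\in K$ and $z\in\Lambda$. We conclude that $\Lambda=\bigcap_{k\in\Z}f^k(\mathcal N_+\cup\mathcal N_-)$.
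\end{proof}

\section{Examples}
\label{sec:examples}

It remains to find collared attractors. We give three families. The first realizes all indices, and the other two lie in Euclidean space.

\subsection{Derived-from-Anosov attractors}

\begin{thm}
\label{allindices}
For all $u,s\geq2$ there is a diffeomorphism of a closed connected manifold $M$ with a locally maximal hyperbolic set $\Lambda\neq M$ of index $(u,s)$ that has nonempty interior.
\end{thm}

\begin{proof}
The Pisot polynomial $x^{u+1}-x^u-\dots-x-1$ has one real root greater than $1$, and its other roots lie inside the unit circle. Let $C\in\SL(u+1,\Z)$ be the square of the inverse of its companion matrix, and let $g_C$ be as in Example \ref{DA}. If $s=2$, put $B:=\T^{u+1}$ and $g:=g_C$. If $s\geq3$, put $B:=\T^{u+1}\times S^{s-2}$ and $g:=g_C\times\kappa$, where $\kappa$ is a diffeomorphism of $S^{s-2}$ that has a hyperbolic sink and is the identity on a nonempty open set.

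In both cases $g$ has an expanding attractor of unstable dimension $u$ and is the identity on a nonempty open set. Let $I\subseteq S^1$ be a short open arc. From $B\times S^1$ remove a small closed ball that is disjoint from $B\times I$ and near which $g\times\id$ is the identity. What remains carries a collared attractor of index $(u,s)$, with $\Psi=g\times\id$. Repeat the construction with $u$ and $s$ interchanged to obtain $B'$, and apply Theorem \ref{glue} to $M:=(B\times S^1)\#(B'\times S^1)$.
\end{proof}

For $u=s=2$ this gives a four-dimensional example, on $\T^4\#\T^4$, which does not depend on the results from differential topology quoted below.

\subsection{Cappell--Shaneson spheres}

Let $d\geq3$, and suppose that $C\in\SL(d,\Z)$ satisfies
\begin{equation}
\label{CScondition}
\det\big({\textstyle\bigwedge^j}C-\id\big)=\pm1\qquad\text{for }1\leq j\leq d-1.
\end{equation}
Cappell and Shaneson \cite{CS} observed that surgery on the circle $\{0\}\times S^1$ in the mapping torus of $C:\T^d\to\T^d$, with either framing, gives a homotopy $(d+1)$-sphere. This sphere is known to be diffeomorphic to $S^{d+1}$ in the following two cases.
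\begin{enumerate}
\item[(a)] For $d=3$ and the matrix $A_0$ of \eqref{A0}, with either framing. One framing is treated in \cite{AK,AR} and the other in \cite{Go1}; see also \cite{Go2}. The same holds for $A_0^{-1}$, which has the same mapping torus and the same circle.
\item[(b)] For $d=4$, since every homotopy $5$-sphere is diffeomorphic to $S^5$; see \cite[\S9]{Mi}.
\end{enumerate}

\begin{lemma}
\label{matrix}
The companion matrix $C\in\SL(4,\Z)$ of $q(x):=x^4-2x^2-x+1$ satisfies \eqref{CScondition} and the hypothesis of Example \ref{DA}.
\end{lemma}

\begin{proof}
The signs of $q$ at $0.5$, $0.6$, $1.4$ and $1.5$ are $+,-,-,+$. So there are roots $\lambda_1\in(0.5,0.6)$ and $\lambda_2\in(1.4,1.5)$. By Descartes' rule of signs these are simple and are the only positive roots. There are no roots $x\leq0$, since $q(x)=(x^2-1)^2-x$. The remaining roots $\lambda_3$ and $\lambda_4$ are therefore complex conjugates, and $|\lambda_3|^2=(\lambda_1\lambda_2)^{-1}>1$.

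Condition \eqref{CScondition} holds for $j=1$ because $q(1)=-1$. It follows for $j=3$, since the eigenvalues of $\bigwedge^3C$ are the $\lambda_i^{-1}$. For $j=2$ we use $\lambda_1\lambda_2\lambda_3\lambda_4=1$ to write
\[
(\lambda_1\lambda_2-1)(\lambda_3\lambda_4-1)=2-(\lambda_1\lambda_2+\lambda_3\lambda_4),
\]
and similarly for the other two pairings. The determinant is therefore the value at $2$ of the resolvent cubic $y^3+2y^2-4y-9$ of $q$, and this value is $-1$.
\end{proof}

\begin{prop}
\label{lowdim}
There is a collared attractor of index $(2,2)$ in $\R^4$, and one of index $(3,2)$ in $\R^5$.
\end{prop}

\begin{proof}
Let $C:=A_0^{-1}$ if $d=3$, and let $C$ be the matrix of Lemma \ref{matrix} if $d=4$. Let $D\subseteq\T^d$ be a closed ball about the origin such that $g_C$ is the identity near $D$. Consider the mapping torus
\[
X:=(\T^d\times\R)/\big((x,t+1)\sim(g_C(x),t)\big).
\]
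It contains $D\times S^1$, and $g_C\times\id$ descends to a diffeomorphism $\Psi$ of $X$ that is the identity near $D\times S^1$. Replace $D\times S^1$ by $\partial D\times D^2$, and extend $\Psi$ over the new piece by the identity.

Since $g_C$ is isotopic to $C$ through diffeomorphisms fixing the origin, the resulting manifold is a Cappell--Shaneson sphere for $C$. By (a) or (b) it is diffeomorphic to $S^{d+1}$. After deleting an interior point of $\partial D\times D^2$, we may regard $\Psi$ as a compactly supported diffeomorphism of $\R^{d+1}$. The connected manifold $B:=\T^d\setminus D$ is $g_C$-invariant and contains the expanding attractor, and $\Psi=g_C\times\id$ on the open set $B\times(0,1)$.
\end{proof}

\subsection{Solenoids over tori}

Ding, Liu, Wang and Yao \cite{DLWY} proved that, for every expanding map of $\T^u$, a compactly supported diffeomorphism of $\R^{u+2}$ realizes Smale's solenoid derived from that map, with trapping neighbourhood $\T^u\times D^2$. This solenoid is an expanding attractor of unstable dimension $u$. We use the following observation to give it a collar.

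\begin{lemma}
\label{isotopy}
Let $g$ be a compactly supported diffeomorphism of $\R^n$, and let $K\subseteq\R^n$ be compact. There is a diffeomorphism that agrees with $g$ near $K$ and is joined to the identity by a compactly supported isotopy.
\end{lemma}

\begin{proof}
Let $\tau_t$ be translation by $tv$, where $v$ is so long that $\tau_1(\supp g)$ is disjoint from $K$. Then $g\circ\tau_t\circ g^{-1}\circ\tau_t^{-1}$, for $0\leq t\leq1$, is a compactly supported isotopy from the identity to a map that agrees with $g$ near $K$.
\end{proof}

\begin{prop}
\label{highdim}
For $u\geq2$ and $s\geq3$ there is a collared attractor of index $(u,s)$ in $\R^{u+s}$.
\end{prop}

\begin{proof}
Suppose that a compactly supported diffeomorphism $g$ of $\R^n$ has an expanding attractor $\Sigma$ of unstable dimension $u$. By Lemma \ref{isotopy} we may assume that $g=g_1$ for a compactly supported isotopy $g_t$ with $g_0=\id$. Let $\theta:\R\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[-1,1]$. Then $\Psi(x,r):=(g_{\theta(r)}(x),r)$ defines a collared attractor in $\R^{n+1}$, with collar $\R^n\times(-1,1)$.

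Now compose $\Psi$ with a compactly supported diffeomorphism that equals $(x,r)\mapsto(x,r/2)$ near $\Sigma\times\{0\}$. The composition has $\Sigma\times\{0\}$ as an expanding attractor of unstable dimension $u$, so the argument can be repeated in $\R^{n+1}$. The proposition follows by induction, starting from the solenoid in $\R^{u+2}$.
\end{proof}

\subsection{Arbitrary manifolds}

\begin{thm}
\label{everymanifold}
Let $M$ be a closed connected manifold of dimension $n\geq4$. There is a nonempty $C^1$-open set of diffeomorphisms of $M$, isotopic to the identity, which are not Anosov and which have a locally maximal hyperbolic set with nonempty interior. The index can be taken to be $(2,2)$ if $n=4$, either of $(3,2)$ and $(2,3)$ if $n=5$, and any $(u,s)$ with $u+s=n$ and $u,s\geq3$ if $n\geq6$.
\end{thm}

\begin{proof}
For each listed index $(u,s)$, Propositions \ref{lowdim} and \ref{highdim} give collared attractors of indices $(u,s)$ and $(s,u)$ in $\R^n$. We place them in two disjoint open balls of $\R^n$ and apply Theorem \ref{glue}. This gives a compactly supported diffeomorphism $f$ of $\R^n$ with a locally maximal hyperbolic set $\Lambda$ that has nonempty interior. By Lemma \ref{isotopy} we may assume that $f$ is joined to the identity by a compactly supported isotopy.

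Identify $\R^n$ with an open ball in $M$ and extend $f$ by the identity. By an isotopy supported in a small ball disjoint from the support of $f$, we also give $f$ a hyperbolic sink.

Let $f'$ be $C^1$-close to $f$. It is isotopic to the identity, and it has a sink, so it is not Anosov. By the stability theorem for locally maximal hyperbolic sets \cite[Chapter 8]{Sh}, it has a locally maximal hyperbolic set $\Lambda'$ of index $(u,s)$ that is homeomorphic to $\Lambda$. By invariance of domain, $\Lambda'$ has nonempty interior in $M$.
\end{proof}

Real-analytic diffeomorphisms of a closed real-analytic manifold are $C^1$-dense, so we also obtain the following.

\begin{cor}
Every closed connected real-analytic manifold of dimension at least four has a real-analytic diffeomorphism that is not Anosov and has a locally maximal hyperbolic set of positive volume.
\end{cor}

\end{document}
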